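\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

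\begin{document}

\title[An algebraic proof of the finite degree formula]{An algebraic proof of the finite degree formula for normalized volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Z.~Liu says that pulling back along a finite log-crepant morphism of klt singularities multiplies the normalized volume by the degree. We give a short algebraic proof, based on traces of multiplier ideals from the Galois closure. It uses no minimizing valuations, degenerations, or K\"ahler--Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

To every klt singularity $x\in(X,\Delta)$, Li \cite{Li18} attached a real number $\hvol(x,X,\Delta)$, its normalized volume (see Definition~\ref{def:hvol}). It is the basic numerical invariant of local K-stability, a subject surveyed in \cite{LLX20,Zhu23}.

The \emph{finite degree formula}, conjectured in \cite[Conjecture~6.4]{LLX20} and \cite[Conjecture~6.17]{Zhu23}, describes how this invariant changes under finite covers. Xu and Zhuang \cite[Theorem~1.3]{XZ21} deduced it for Galois covers from the uniqueness of the minimizing valuation. The general case was recently settled by Z.~Liu.

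\begin{theorem}[{\cite[Theorem~1.1]{Liu26}}]\label{thm:main}
Suppose that $f\colon \big(x\in(X,\Delta_X)\big)\to\big(y\in(Y,\Delta_Y)\big)$ is a finite surjective morphism of klt singularities with $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$. Then
\[\hvol(x,X,\Delta_X)=\deg(f)\cdot\hvol(y,Y,\Delta_Y).\]
\end{theorem}

The proof in \cite{Liu26} reduces to log Fano cones by the stable degeneration theorem \cite{LX18,Xu20,XZ25} and the lower semicontinuity of normalized volumes \cite{BL21}. It then applies a theorem of Y.~Liu and Zhu \cite[Theorem~1.2]{LZ22}, which rests on the existence of K\"ahler--Einstein metrics. The problem of finding an algebraic proof is left open there.

In this paper, we give such a proof, and it uses none of these results. Apart from resolution of singularities and basic properties of log discrepancies, its inputs are Kawamata--Viehweg vanishing and the equality of volume and multiplicity for graded sequences of ideals. The argument works equally well for semilocal rings, so it gives the global version at the same time.

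\begin{corollary}[{\cite[Corollary~1.2]{Liu26}}]\label{cor:global}
Suppose that $f\colon(X,\Delta_X)\to(Y,\Delta_Y)$ is a finite surjective morphism of klt pairs with $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$. Then every $y\in Y(\CC)$ satisfies
\[\sum_{x\in f^{-1}(y)}\hvol(x,X,\Delta_X)=\deg(f)\cdot\hvol(y,Y,\Delta_Y).\]
\end{corollary}

\subsection*{Sketch of the proof}

We pass to the Galois closure $Z$ of $f$, as proposed in \cite{Zhu23}. The obstacle, explained in \cite{Liu26}, is that the crepant boundary $\Delta_Z$ may have negative coefficients, and then a minimizing valuation on $Z$ may fail to be Galois invariant. We therefore consider a different minimization problem on $Z$.

By a formula of Y.~Liu, $\hvol(y,Y,\Delta_Y)$ is the infimum of the volumes of the filtrations $\fb_\bullet$ such that $1\notin\cJ_Y(\fb_m^{1/m})$ for all $m$ (Lemma~\ref{lem:liu}). Multiplier ideals on $Z$ are only fractional ideals, and a sum of fractional ideals can contain $1$ when no summand does. So on $Z$ we impose the condition
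\[\Tr_{Z/Y}\cJ_Z(\fa_m^{1/m})\subset\fm_y\qquad\text{for all }m\geq1,\]
which is compatible with sums. We call such filtrations $Y$-admissible.

The summation formula for multiplier ideals shows that the midpoint of two $Y$-admissible filtrations is $Y$-admissible (Lemma~\ref{lem:mid-adm}). By the Cauchy--Schwarz inequality, the midpoint of two filtrations of equal volume has a smaller volume, by a definite amount unless the two are close (Lemma~\ref{lem:mid-vol}). Hence a $Y$-admissible filtration of nearly minimal volume is close to all its Galois conjugates, and it descends to $Y$ with a small loss. This gives
\[\inf\{\vol(\fa_\bullet)\mid\fa_\bullet\text{ is $Y$-admissible}\}=\deg(Z/Y)\cdot\hvol(y,Y,\Delta_Y);\]
see Theorem~\ref{thm:galois}. The same holds for the Galois cover $Z\to X$. Finally, transitivity of the trace shows that $X$-admissibility and $Y$-admissibility are the same condition, and Theorem~\ref{thm:main} follows.

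The closest earlier arguments are the two proofs of the uniqueness of minimizers in \cite{XZ21,BLQ24}. The interpolating ideals, and the use of the summation formula to control them, come from \cite[Theorem~3.11]{XZ21}. Strict convexity of the volume along the interpolation is due to Blum, Liu and Qi \cite[Theorem~1.1]{BLQ24}, and Lemma~\ref{lem:mid-vol} is a quantitative variant of it. The new ingredient is the trace condition, which makes this method work for a non-effective boundary.

\section{Preliminaries}

We work over $\CC$. A \emph{germ} is a scheme $W=\Spec(R)$, where $R=\cO(W)$ is the semilocal ring of a normal affine variety of dimension $n$ at a nonempty finite set of closed points. We assume $n\geq1$, since the results are trivial for $n=0$. We write $\CC(W)$ for the function field, $\fm_W$ for the intersection of the maximal ideals of $R$, and $\ell(-)$ for $\dim_\CC(-)$. The normalization of a germ in a finite field extension is again a germ.

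A \emph{sub-pair} $(W,\Delta)$ is given by a $\QQ$-divisor $\Delta$ such that $K_W+\Delta$ is $\QQ$-Cartier. It is a \emph{pair} if $\Delta\geq0$. A \emph{klt germ} is a klt pair $(W,\Delta)$ with $W$ a germ, and a \emph{klt singularity} $w\in(W,\Delta)$ is a klt germ whose only closed point is $w$.

\subsection{Filtrations and normalized volumes}

A \emph{filtration} on a germ $W=\Spec(R)$ is a chain $R=\fa_0\supset\fa_1\supset\cdots$ of ideals of finite colength such that $\fa_i\fa_j\subset\fa_{i+j}$. Its \emph{volume} is
\[\vol(\fa_\bullet)\coloneqq\lim_{m\to\infty}\frac{n!}{m^n}\,\ell(R/\fa_m).\]
If $R$ is local and $\fa_1\neq R$, then by \cite[Theorem~3.8]{LM09} and \cite[Theorem~6.5]{Cut14}, this limit exists and
\begin{equation}\label{eq:vol-mult}
\vol(\fa_\bullet)=\lim_{m\to\infty}\frac{e(\fa_m)}{m^n},
\end{equation}
where $e(-)$ is the Hilbert--Samuel multiplicity. If $\fa_1=R$, then every $\fa_m$ equals $R$ and the volume is $0$. In general, the Chinese remainder theorem identifies a filtration on $W$ with a choice of one filtration at each closed point. So the limit always exists, and it is the sum of the local volumes.

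A valuation is \emph{divisorial over $W$} if it equals $c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor over $W$ with arbitrary center. For a sub-pair $(W,\Delta)$, its log discrepancy is $A_{W,\Delta}(c\cdot\ord_E)\coloneqq c\cdot A_{W,\Delta}(E)$.

For a klt singularity $w\in(W,\Delta)$, the function $A_{W,\Delta}$ extends homogeneously to the set $\Val_{W,w}$ of real valuations centered at $w$, with values in $(0,+\infty]$. For every $\fm_W$-primary ideal $\fb$, we have
\begin{equation}\label{eq:lct}
\lct(W,\Delta;\fb)=\min_{v\in\Val_{W,w}}\frac{A_{W,\Delta}(v)}{v(\fb)},
\end{equation}
and a divisorial valuation attains the minimum; see \cite{JM12,BdFFU15}. Each $v\in\Val_{W,w}$ defines a filtration $\fa_m(v)\coloneqq\{r\in R\mid v(r)\geq m\}$, whose volume is denoted by $\vol(v)$.

\begin{definition}[\cite{Li18}]\label{def:hvol}
The \emph{normalized volume} of a klt singularity $w\in(W,\Delta)$ is
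\[\hvol(w,W,\Delta)\coloneqq\inf\{A_{W,\Delta}(v)^n\cdot\vol(v)\mid v\in\Val_{W,w},\ A_{W,\Delta}(v)<+\infty\}.\]
\end{definition}

The product is unchanged by rescaling $v$, so one may require $A_{W,\Delta}(v)=1$. For a klt germ, we put $\hvol(W,\Delta)\coloneqq\sum_w\hvol(w,W,\Delta)$, the sum of the normalized volumes of its localizations at the closed points.

\subsection{Multiplier ideals}

Let $(W,\Delta)$ be a sub-pair on a germ $W=\Spec(R)$. A \emph{$\QQ$-ideal} is a finite formal product $\fd=\prod\fd_i^{t_i}$ of nonzero ideals of $R$ with exponents $t_i\in\QQ_{\geq0}$. We set $v(\fd)\coloneqq\sum t_iv(\fd_i)$. The \emph{multiplier ideal} of $\fd$ is the fractional ideal
\[\cJ_W(\fd)\coloneqq\{h\in\CC(W)\mid v(h)+A_{W,\Delta}(v)>v(\fd)\text{ for all divisorial $v$ over $W$}\}.\]
If $\Delta\geq0$, then $\cJ_W(\fd)\subset R$, because $R$ is normal and every prime divisor on $W$ has log discrepancy at most $1$.

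Let $\pi\colon W'\to W$ be a projective log resolution of $(W,\Delta)$ and the $\fd_i$, and write $\fd_i\cO_{W'}=\cO_{W'}(-F_i)$. Put $D(\fd)\coloneqq K_{W'}-\pi^*(K_W+\Delta)-\sum t_iF_i$. Then
\begin{equation}\label{eq:vanishing}
H^0\big(W',\cO_{W'}(\lceil D(\fd)\rceil)\big)=\cJ_W(\fd),\qquad H^1\big(W',\cO_{W'}(\lceil D(\fd)\rceil)\big)=0.
\end{equation}
The first equality is the usual description of a multiplier ideal \cite[Chapter~9]{Laz04}. The second is relative Kawamata--Viehweg vanishing \cite[Theorem~1-2-3]{KMM87}: the base is affine, and $D(\fd)-K_{W'}$ is $\pi$-nef and $\pi$-big with simple normal crossing fractional part. Neither equality requires $\Delta\geq0$.

The following summation formula goes back to Musta\c{t}\u{a} \cite{Mus02}, Takagi \cite{Tak06}, and Jow and Miller \cite{JoM08}. Since we need it for sub-pairs, we include the argument of \cite{JoM08}, which is short for two summands.

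\begin{lemma}\label{lem:sum}
Let $\fd$ be a $\QQ$-ideal, let $I_1,\dots,I_r\subset R$ be nonzero ideals, and let $c\in\QQ_{\geq0}$. Then
\[\cJ_W\big(\fd\cdot(I_1+\dots+I_r)^c\big)=\sum_{\substack{t_i\in\QQ_{\geq0}\\ t_1+\dots+t_r=c}}\cJ_W\big(\fd\cdot I_1^{t_1}\cdots I_r^{t_r}\big).\]
\end{lemma}

\begin{proof}
We may assume that $c>0$ and, by induction, that $r=2$. Choose $\pi$ as above so that it also resolves $I_1$, $I_2$ and $I_1+I_2$. These ideals pull back to $\cO_{W'}(-F-P)$, $\cO_{W'}(-F-Q)$ and $\cO_{W'}(-F)$, where $P$ and $Q$ are effective and have disjoint supports. Put $D\coloneqq D(\fd\cdot(I_1+I_2)^c)$, and for rational $t\in[0,c]$ put
\[\cL_t\coloneqq\cO_{W'}(\lceil D-tP-(c-t)Q\rceil)\ \subset\ \cL\coloneqq\cO_{W'}(\lceil D\rceil).\]
By \eqref{eq:vanishing}, $H^0(\cL)$ is the left-hand side of the formula, $H^0(\cL_t)=\cJ_W(\fd\cdot I_1^tI_2^{c-t})$, and $H^1(\cL_t)=0$.

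Mark the endpoints of $[0,c]$ and the finitely many $t$ at which a nonconstant coefficient of $D-tP-(c-t)Q$ is an integer. Adding the midpoints of consecutive marked points gives rational numbers $0=s_0<\dots<s_k=c$. The sheaf at each midpoint contains the sheaves at its two neighbors, so $\cL_{s_{j-1}}\cap\cL_{s_j}$ is always one of $\cL_{s_{j-1}}$ and $\cL_{s_j}$. Consider
\[0\longrightarrow\bigoplus_{j=1}^k\big(\cL_{s_{j-1}}\cap\cL_{s_j}\big)\longrightarrow\bigoplus_{j=0}^k\cL_{s_j}\longrightarrow\cL\longrightarrow0.\]
The left map sends $h$ in the $j$-th summand to $(h,-h)\in\cL_{s_{j-1}}\oplus\cL_{s_j}$, and the right map is the sum. Away from $Q$, the $\cL_{s_j}$ form a decreasing chain starting at $\cL$. Away from $P$, they form an increasing chain ending at $\cL$. So the sequence is exact on both open sets, and these cover $W'$. The left term has no $H^1$, hence $H^0(\cL)=\sum_jH^0(\cL_{s_j})$.
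\end{proof}

Call a filtration $\fb_\bullet$ on a klt germ $(W,\Delta)$ \emph{admissible} if $\cJ_W(\fb_m^{1/m})\subset\fm_W$ for all $m\geq1$. The next lemma is a reformulation of \cite[Theorem~27]{Liu18}.

\begin{lemma}\label{lem:liu}
For every klt germ $(W,\Delta)$, we have
\[\hvol(W,\Delta)=\inf\{\vol(\fb_\bullet)\mid\fb_\bullet\text{ is admissible}\}.\]
\end{lemma}

\begin{proof}
Multiplier ideals commute with localization, so both sides are sums over the closed points. We may thus assume that $W$ has a single closed point $w$. Then $\cJ_W(\fb_m^{1/m})\subset\fm_W$ means that $1\notin\cJ_W(\fb_m^{1/m})$. Equivalently, some divisorial valuation $v_m$ satisfies $A_{W,\Delta}(v_m)=1$ and $v_m(\fb_m)\geq m$.

By \eqref{eq:lct}, the filtration $\fa_\bullet(v)$ is therefore admissible for every $v\in\Val_{W,w}$ with $A_{W,\Delta}(v)=1$. This proves the inequality $\geq$.

Conversely, let $\fb_\bullet$ be admissible and take $v_m$ as above. It is centered at $w$, because $\fb_m$ has finite colength. Since $\fb_m^k\subset\fa_{mk}(v_m)$ for all $k$, we get
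\[\hvol(W,\Delta)\leq\vol(v_m)\leq e(\fb_m)/m^n.\]
By \eqref{eq:vol-mult}, the right-hand side tends to $\vol(\fb_\bullet)$.
\end{proof}

\section{Midpoints of filtrations}

In this section, $\fa_\bullet$ and $\fb_\bullet$ are filtrations on a germ $\Spec(R)$. Their termwise intersection $\fa_\bullet\cap\fb_\bullet$ is a filtration. So is their \emph{midpoint} $\fc_\bullet$ (cf.~\cite{XZ21,BLQ24}), defined by
\[\fc_m\coloneqq\sum_{i=0}^{2m}\fa_i\cap\fb_{2m-i}.\]

\begin{lemma}\label{lem:mid-vol}
If $\vol(\fa_\bullet)=\vol(\fb_\bullet)=u$, then
\[\big(\vol(\fa_\bullet\cap\fb_\bullet)-u\big)^2\leq u^2-\vol(\fc_\bullet)^2.\]
\end{lemma}

This is an analog of Le Cam's inequality between total variation distance and Hellinger affinity, and the proof uses the same Cauchy--Schwarz estimate.

\begin{proof}
For $0<q<1$, set $H_\fa(q)\coloneqq(1-q)\sum_{m\geq1}\ell(R/\fa_m)q^{m-1}$, and likewise for the other filtrations. We have $\ell(R/\fa_m)=(\vol(\fa_\bullet)+o(1))\binom{m+n-1}{n}$ and $\sum_{m\geq1}\binom{m+n-1}{n}q^{m-1}=(1-q)^{-n-1}$. Hence
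\begin{equation}\label{eq:abel}
\lim_{q\to1^-}(1-q)^nH_\fa(q)=\vol(\fa_\bullet).
\end{equation}

Fix an integer $M\geq1$. Any two flags in a finite-dimensional vector space have a common adapted basis (see e.g.~\cite[Lemma~3.1]{AZ22}). So we can choose a basis $z_1,\dots,z_r$ of $R/(\fa_M\cap\fb_M)$ and integers $0\leq\alpha_k,\beta_k\leq M$ such that, for every $m\leq M$, the images of $\fa_m$ and $\fb_m$ are spanned by $\{z_k\mid\alpha_k\geq m\}$ and $\{z_k\mid\beta_k\geq m\}$, respectively. Put
\[\mu_k\coloneqq\min\{\alpha_k,\beta_k\},\qquad\gamma_k\coloneqq\lfloor(\alpha_k+\beta_k)/2\rfloor.\]
For $m\leq M$, the ideals $\fa_m$, $\fb_m$ and $\fc_m$ all contain $\fa_M\cap\fb_M$. In particular, every lift of $z_k$ lies in $\fa_{\alpha_k}\cap\fb_{\beta_k}\subset\fc_{\gamma_k}$. For $m\leq M$, we therefore have
\begin{align*}
\ell(R/\fa_m)&=\#\{k\mid\alpha_k<m\},&\ell(R/(\fa_m\cap\fb_m))&=\#\{k\mid\mu_k<m\},\\
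\ell(R/\fb_m)&=\#\{k\mid\beta_k<m\},&\ell(R/\fc_m)&\leq\#\{k\mid\gamma_k<m\}.
\end{align*}
The first equality gives
\[\sum_kq^{\alpha_k}=(1-q)\sum_{m=1}^M\ell(R/\fa_m)q^{m-1}+rq^M.\]
Since $r=O(M^n)$, this tends to $H_\fa(q)$ as $M\to\infty$ with $q$ fixed. In the same way, $\sum q^{\beta_k}\to H_\fb(q)$, $\sum q^{\mu_k}\to H_{\fa\cap\fb}(q)$, and $\liminf\sum q^{\gamma_k}\geq H_\fc(q)$.

As $2\gamma_k+1\geq\mu_k+\max\{\alpha_k,\beta_k\}$, the Cauchy--Schwarz inequality yields
\[q\Big(\sum_kq^{\gamma_k}\Big)^2\leq\sum_kq^{\mu_k}\cdot\sum_kq^{\max\{\alpha_k,\beta_k\}}=\sum_kq^{\mu_k}\cdot\sum_k\big(q^{\alpha_k}+q^{\beta_k}-q^{\mu_k}\big).\]
Letting $M\to\infty$, we obtain $qH_\fc^2\leq H_{\fa\cap\fb}\cdot(H_\fa+H_\fb-H_{\fa\cap\fb})$. Now multiply by $(1-q)^{2n}$ and let $q\to1^-$. By \eqref{eq:abel},
\[\vol(\fc_\bullet)^2\leq\vol(\fa_\bullet\cap\fb_\bullet)\cdot\big(2u-\vol(\fa_\bullet\cap\fb_\bullet)\big)=u^2-\big(\vol(\fa_\bullet\cap\fb_\bullet)-u\big)^2.\qedhere\]
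\end{proof}

\section{Normalized volumes via Galois covers}\label{sec:galois}

In this section, $(W=\Spec(R),\Delta_W)$ is a klt germ, and $p\colon Z=\Spec(B)\to W$ is its normalization in a finite Galois extension of $\CC(W)$ with group $G$. We define a $G$-invariant $\QQ$-divisor $\Delta_Z$ by
\[K_Z+\Delta_Z=p^*(K_W+\Delta_W).\]
It is \emph{not} assumed to be effective. We write $\Tr_{Z/W}=\sum_{\sigma\in G}\sigma$ for the field trace.

\begin{definition}
A filtration $\fa_\bullet$ on $Z$ is \emph{$W$-admissible} if $\Tr_{Z/W}\cJ_Z(\fa_m^{1/m})\subset\fm_W$ for all $m\geq1$.
\end{definition}

Our aim is the following extension of Lemma~\ref{lem:liu}.

\begin{theorem}\label{thm:galois}
We have
\[|G|\cdot\hvol(W,\Delta_W)=\inf\{\vol(\fa_\bullet)\mid\fa_\bullet\text{ is a $W$-admissible filtration on $Z$}\}.\]
\end{theorem}

We begin with two standard comparisons between $Z$ and $W$. The first is the transformation rule for multiplier ideals under the trace (cf.~\cite[Section~8]{BST15}).

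\begin{lemma}\label{lem:trace}
For every nonzero ideal $\fb\subset R$ and every $c\in\QQ_{\geq0}$, we have
\[\Tr_{Z/W}\cJ_Z\big((\fb B)^c\big)=\cJ_W(\fb^c).\]
Moreover, $\Tr_{Z/W}\cJ_Z(\fd)$ is an ideal of $R$ for every $\QQ$-ideal $\fd$ on $Z$.
\end{lemma}

\begin{proof}
Restriction to $\CC(W)$ maps the divisorial valuations over $Z$ onto those over $W$, and $A_{Z,\Delta_Z}(v)=A_{W,\Delta_W}(v|_{\CC(W)})$ by the Hurwitz formula; see the proof of \cite[Proposition~5.20]{KM98}. So $J\coloneqq\cJ_Z((\fb B)^c)$ is $G$-stable, and $J^G=\cJ_W(\fb^c)$. Since $|G|$ is invertible, $\Tr_{Z/W}(J)=J^G$.

For the second statement, $\Tr_{Z/W}\cJ_Z(\fd)$ is an $R$-submodule of $\Tr_{Z/W}\cJ_Z(B)=\cJ_W(R)$. The latter lies in $R$ because $\Delta_W\geq0$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $\fa_\bullet$ is a $G$-stable filtration on $Z$, then $\vol(\fa_\bullet)=|G|\cdot\vol(\fa_\bullet\cap R)$.
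\end{lemma}

\begin{proof}
Put $d\coloneqq|G|$ and $\fb_m\coloneqq\fa_m\cap R$. Choose $b_1,\dots,b_d\in B$ forming a basis of $\CC(Z)$ over $\CC(W)$. The $R$-linear maps
\[R^{\oplus d}\to B,\quad(r_i)\mapsto\sum_ir_ib_i,\qquad\text{and}\qquad B\to R^{\oplus d},\quad h\mapsto\big(\Tr_{Z/W}(b_ih)\big)_i,\]
become isomorphisms over $\CC(W)$. So the direct sum $C$ of their cokernels is a finite $R$-module of dimension less than $n$.

Since $\fa_m$ is $G$-stable, $\Tr_{Z/W}(\fa_m)\subset\fb_m$. We thus get induced maps between $(R/\fb_m)^{\oplus d}$ and $B/\fa_m$ in both directions. Their cokernels are quotients of $C/\fb_1^mC$, so
\[\big|\ell(B/\fa_m)-d\cdot\ell(R/\fb_m)\big|\leq\ell(C/\fb_1^mC)=O(m^{n-1}).\qedhere\]
\end{proof}

The next lemma adapts the proof of \cite[Theorem~3.11]{XZ21}. It is the reason for defining admissibility by a linear condition.

\begin{lemma}\label{lem:mid-adm}
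The midpoint $\fc_\bullet$ of two $W$-admissible filtrations $\fa_\bullet$ and $\fb_\bullet$ is $W$-admissible.
\end{lemma}

\begin{proof}
Fix $m\geq1$. By Lemma~\ref{lem:sum}, $\cJ_Z(\fc_m^{1/m})$ is the sum of the $\cJ_Z(\fd)$, where
\[\fd=\prod_{i=0}^{2m}(\fa_i\cap\fb_{2m-i})^{t_i},\qquad\sum_{i=0}^{2m}t_i=\frac1m.\]
The trace is additive, so it suffices to prove that $\Tr_{Z/W}\cJ_Z(\fd)\subset\fm_W$ for each such $\fd$.

We have $\sum it_i+\sum(2m-i)t_i=2$. By the symmetry between $\fa_\bullet$ and $\fb_\bullet$, we may assume that $\sum it_i\geq1$. Put $N\coloneqq(2m)!$, so that $\fa_i^{N/i}\subset\fa_N$ for $1\leq i\leq2m$. Every divisorial valuation $v$ over $Z$ then satisfies
\[v(\fd)\geq\sum_it_i\,v(\fa_i)\geq\sum_i\frac{it_i}{N}\,v(\fa_N)\geq\frac1N\,v(\fa_N).\]
Hence $\cJ_Z(\fd)\subset\cJ_Z(\fa_N^{1/N})$, and the trace of the latter lies in $\fm_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
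Denote the infimum by $V$. Let $\fb_\bullet$ be an admissible filtration on $W$. Then $\fb_\bullet B$ is $G$-stable, and it is $W$-admissible by Lemma~\ref{lem:trace}. Since $\fb_mB\cap R\supset\fb_m$, Lemma~\ref{lem:descent} gives $V\leq\vol(\fb_\bullet B)\leq|G|\cdot\vol(\fb_\bullet)$. By Lemma~\ref{lem:liu}, we get $V\leq|G|\cdot\hvol(W,\Delta_W)$. In particular, $V$ is finite.

For the converse, let $\fa_\bullet$ be a $W$-admissible filtration and put $u\coloneqq\vol(\fa_\bullet)$. For each $\sigma\in G$, the filtration $\sigma\fa_\bullet$ has volume $u$, and it is $W$-admissible because $\Delta_Z$ and the trace are $G$-invariant. By Lemma~\ref{lem:mid-adm}, the midpoint of $\fa_\bullet$ and $\sigma\fa_\bullet$ has volume at least $V$. Lemma~\ref{lem:mid-vol} then gives
\[\vol(\fa_\bullet\cap\sigma\fa_\bullet)-u\leq\sqrt{u^2-V^2}.\]
Consider the $G$-stable filtration $\fa'_\bullet\coloneqq\bigcap_{\sigma\in G}\sigma\fa_\bullet$. Since $\fa_m/\fa'_m$ embeds in $\bigoplus_\sigma\fa_m/(\fa_m\cap\sigma\fa_m)$, we have
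\[\vol(\fa'_\bullet)\leq u+|G|\sqrt{u^2-V^2}.\]

Now put $\fb_m\coloneqq\fa'_m\cap R$. As $\fb_mB\subset\fa_m$, Lemma~\ref{lem:trace} shows that
\[\cJ_W(\fb_m^{1/m})=\Tr_{Z/W}\cJ_Z\big((\fb_mB)^{1/m}\big)\subset\Tr_{Z/W}\cJ_Z(\fa_m^{1/m})\subset\fm_W.\]
So $\fb_\bullet$ is admissible. By Lemmas~\ref{lem:liu} and~\ref{lem:descent},
\[|G|\cdot\hvol(W,\Delta_W)\leq|G|\cdot\vol(\fb_\bullet)=\vol(\fa'_\bullet)\leq u+|G|\sqrt{u^2-V^2}.\]
We can choose $\fa_\bullet$ with $u$ arbitrarily close to $V$, hence $|G|\cdot\hvol(W,\Delta_W)\leq V$.
\end{proof}

\section{Finite degree formula}

It remains to compare admissibility over $X$ and over $Y$. This comes down to an elementary property of the field trace.

\begin{lemma}\label{lem:radical}
Let $f\colon X\to Y$ be a finite surjective morphism of germs, and let $I\subset\cO(X)$ be an ideal. Then $I\subset\fm_X$ if and only if $\Tr_{X/Y}(I)\subset\fm_Y$.
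\end{lemma}

\begin{proof}
Let $Z$ be the normalization of $Y$ in a Galois closure of $\CC(X)/\CC(Y)$. The ideal $\fm_Z$ is Galois stable and contains $\fm_X$. The trace of an element of $\fm_X$ is a sum of its conjugates, so it lies in $\fm_Z\cap\CC(Y)=\fm_Y$.

Conversely, suppose that $\Tr_{X/Y}(I)\subset\fm_Y$, and let $s\in I$. Then $\Tr_{X/Y}(s^k)\in\fm_Y$ for all $k\geq1$. By Newton's identities, all non-leading coefficients of the characteristic polynomial of $s$ over $\CC(Y)$ lie in $\fm_Y$. Thus $s^{\deg(f)}\in\fm_Y\cO(X)\subset\fm_X$. Since $\fm_X$ is radical, $s\in\fm_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:global}]
For the corollary, we first base change to $\Spec(\cO_{Y,y})$. In both cases, $f$ is then a finite surjective morphism of klt germs, and the closed points of $X$ are the points of $f^{-1}(y)$. We have to show that $\hvol(X,\Delta_X)=\deg(f)\cdot\hvol(Y,\Delta_Y)$.

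Let $Z$ be the normalization of $Y$ in a Galois closure of $\CC(X)/\CC(Y)$. Both $Z\to X$ and $Z\to Y$ are covers of the kind considered in Section~\ref{sec:galois}. Since $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$, they define the same divisor $\Delta_Z$, and hence the same multiplier ideals on $Z$.

Let $\fa_\bullet$ be a filtration on $Z$ and let $m\geq1$. By Lemma~\ref{lem:trace}, $I\coloneqq\Tr_{Z/X}\cJ_Z(\fa_m^{1/m})$ is an ideal of $\cO(X)$. By transitivity of the trace,
\[\Tr_{X/Y}(I)=\Tr_{Z/Y}\cJ_Z(\fa_m^{1/m}).\]
Lemma~\ref{lem:radical} now shows that $\fa_\bullet$ is $X$-admissible if and only if it is $Y$-admissible. The infimum in Theorem~\ref{thm:galois} is therefore the same for the two covers, so
\[\deg(Z/X)\cdot\hvol(X,\Delta_X)=\deg(Z/Y)\cdot\hvol(Y,\Delta_Y).\]
Dividing by $\deg(Z/X)$ gives the formula.
\end{proof}

\begin{thebibliography}{BdFFU15}

\bibitem[AZ22]{AZ22}
H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

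\bibitem[BdFFU15]{BdFFU15}
S.~Boucksom, T.~de Fernex, C.~Favre, and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press, 2015, 29--51.

\bibitem[BL21]{BL21}
H.~Blum and Y.~Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256.

\bibitem[BLQ24]{BLQ24}
H.~Blum, Y.~Liu, and L.~Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. \textbf{160} (2024), 878--914.

\bibitem[BST15]{BST15}
M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. \textbf{137} (2015), 61--109.

\bibitem[Cut14]{Cut14}
S.~D. Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014), 55--113.

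\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[JoM08]{JoM08}
S.-Y. Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, North-Holland, 1987, 283--360.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li18]{Li18}
C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

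\bibitem[Liu18]{Liu18}
Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[Liu26]{Liu26}
Z.~Liu, \emph{The finite degree formula for normalized volumes}, arXiv:2607.27032, 2026.

\bibitem[LLX20]{LLX20}
C.~Li, Y.~Liu, and C.~Xu, \emph{A guided tour to normalized volume}, Geometric analysis, Progr. Math. 333, Birkh\"auser, 2020, 167--219.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[LX18]{LX18}
C.~Li and C.~Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018), 1--79.

\bibitem[LZ22]{LZ22}
Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. \textbf{33} (2022), 2250007.

\bibitem[Mus02]{Mus02}
M.~Musta\c{t}\u{a}, \emph{The multiplier ideals of a sum of ideals}, Trans. Amer. Math. Soc. \textbf{354} (2002), 205--217.

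\bibitem[Tak06]{Tak06}
S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Xu20]{Xu20}
C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. (2) \textbf{191} (2020), 1003--1030.

\bibitem[XZ21]{XZ21}
C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[XZ25]{XZ25}
C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025), 585--626.

\bibitem[Zhu23]{Zhu23}
Z.~Zhuang, \emph{Stability of klt singularities}, arXiv:2307.10525, 2023.

\end{thebibliography}

\end{document}
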